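\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{amsthm,amsfonts}
\usepackage[centertags]{amsmath}
\usepackage[a4paper,margin=22mm]{geometry}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\by}{{\bf y}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Reed-Solomon codes with high insertion-deletion distance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct explicit Reed-Solomon codes of length $n$ over prime fields of size $O(n)$ that correct $n-o(n)$ insertions and deletions and have dimension $n^{1-o(1)}$. For dimensions up to $n^{1-\varepsilon}$ we decode them from $(1-\varepsilon)n$ such errors in polynomial time.
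\end{abstract}

\maketitle

\section{Introduction} \label{sein}

Insertions and deletions of symbols, called \emph{insdel errors} for short, occur whenever a channel loses synchronization. Codes for such errors go back to Levenshtein~\cite{Le}, and a survey is given in~\cite{HS}. It is natural to ask how well Reed-Solomon codes perform in this setting. The question was first raised in connection with traitor tracing (see \cite{SW}, \cite{TS}). The answer depends on the evaluation points and on their order. A Reed-Solomon code of length $n$ and dimension $k \ge 2$ corrects at most $n-2k+1$ insdel errors, which is a case of the \emph{half-Singleton bound} (see \cite{CGHL}, \cite{CST23}), and the usual cyclic Reed-Solomon codes correct none.

Good evaluation points are known to exist. Con, Shpilka, and Tamo~\cite{CST23} showed that the half-Singleton bound is attained over fields of size $n^{O(k)}$. Con, Guo, Li, and Zhang~\cite{CGLZ} proved that random evaluation points in a field of size $n+2^{{\rm poly}(1/\varepsilon)}k$ give codes correcting $(1-\varepsilon)n-2k+1$ errors. Existence results for codes of full length were obtained by Beelen et al.~\cite{BCG}. Much less is known about explicit codes. For $k=2$ there are several constructions (see \cite{DLTX}, \cite{CST23}), including an optimal one over fields of size $O(n^3)$ in~\cite{CST24}. For general $k$, the construction in~\cite{CST23} needs a field of size $n^{k^{O(k)}}$, and the rate $1/2$ codes constructed in~\cite{BCG} correct a single error. As to algorithms, the decoder of Banerjee et al.~\cite{BCWY} handles $t$ errors when $kt=O(n)$. Explicit constructions over small fields and efficient decoding are posed as open problems in \cite{CST23} and~\cite{CGLZ}. To our knowledge, no explicit Reed-Solomon code over a field of polynomial size was known to correct a positive fraction of insdel errors with a dimension that grows like a power of $n$.

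In this paper we solve the construction problem, up to a factor $1-o(1)$ in the number of errors, for all dimensions $k$ such that $\log(n/k)/\sqrt{\log n} \to \infty$. We solve the decoding problem for $k \le n^{1-\varepsilon}$ and $(1-\varepsilon)n$ errors, where $\varepsilon > 0$ is arbitrary. The codes are defined over any prime field $\F_p$ and can have length $n=p-2$. We also show that they correct a number of errors of order $n/\log n$ for dimensions of order $n/\log n$. We do not reach constant rate, and this case of both problems remains open.

Our evaluation points are the terms of an explicit inversive sequence of Meidl and Winterhof~\cite{MW}, and the main idea comes from the work of Niederreiter and Xing~\cite{NX} on the nonlinear complexity of this sequence. They view the shifts of the sequence as translates of one rational function under an automorphism that moves its pole. Since each translate has a pole of its own, a recurrence relation gives a nonzero function, and this function has more zeros than poles. We apply the same idea to the shifts of two codewords with a long common subsequence. Here no relation is given in advance, so we have to construct a polynomial of small degree that vanishes on the shifts of one codeword but not on those of the other.

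Section~\ref{sede} fixes the terminology. The required polynomial is constructed in Section~\ref{sepo}. In Section~\ref{seco} we deduce the bounds for our codes, and Section~\ref{seal} contains the decoding algorithm.

\section{Definitions} \label{sede}

Throughout, $p$ is a prime, $\F_p$ is the field with $p$ elements, and $\log$ is the natural logarithm.

\begin{definition} \label{ders}
Let $\alpha_1,\ldots,\alpha_n$ be distinct elements of a finite field and let $2 \le k \le n$. The \emph{Reed-Solomon code} $C$ of dimension $k$ with these evaluation points consists of the words $(f(\alpha_1),\ldots,f(\alpha_n))$, where $f$ runs through the polynomials of degree less than $k$ over the field. We write $\lambda(C)$ for the largest length of a common subsequence of two distinct codewords. Thus, $\lambda(C)$ is the largest $L$ for which there are polynomials $f \ne g$ of degree less than $k$ and indices $1 \le i_1 < \cdots < i_L \le n$ and $1 \le j_1 < \cdots < j_L \le n$ with
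\begin{equation} \label{eqcs}
f(\alpha_{i_h})=g(\alpha_{j_h}) \qquad \mbox{for } 1 \le h \le L.
\end{equation}
\end{definition}

\begin{remark} \label{rehs}
The least number of insertions and deletions that turn one codeword into another is $2(n-\lambda(C))$. Hence $C$ corrects $t$ insdel errors if and only if $\lambda(C) < n-t$. If $n \ge 2k-1$, then $\lambda(C) \ge 2k-2$. Indeed, the $2k-2$ equations $f(\alpha_i)=g(\alpha_{i+1})$, $1 \le i \le 2k-2$, have a solution space of dimension at least $2$, and the solutions with $f=g$ are constant. This is the half-Singleton bound for Reed-Solomon codes.
\end{remark}

\begin{remark} \label{reor}
Some obvious choices of evaluation points are poor. For $\alpha_i=\gamma^i$, the polynomials $f(x)=\gamma x$ and $g(x)=x$ show that $\lambda(C)=n-1$. For $\alpha_i=i^{-1} \in \F_p$, the polynomials $f(x)=x$ and $g(x)=2x$ show that $\lambda(C) \ge \lfloor n/2 \rfloor$.
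\end{remark}

The next notion describes the local shape of a common subsequence.

\begin{definition} \label{depa}
A \emph{pattern of length $s$} is a pair $(\ba,\bb)$ of tuples of integers $0=a_1 < \cdots < a_s$ and $0=b_1 < \cdots < b_s$. Its \emph{width} is $a_s+b_s$. Given indices $i_1 < \cdots < i_L$ and $j_1 < \cdots < j_L$, we say that the pattern \emph{occurs at} $h$, where $1 \le h \le L-s+1$, if
$$
i_{h+l-1}=i_h+a_l \quad \mbox{and} \quad j_{h+l-1}=j_h+b_l \qquad \mbox{for } 1 \le l \le s.
$$
\end{definition}

Let $R=\F_p(z)$ be the rational function field, and for $P \in \F_p$ let $\nu_P$ be the valuation of $R$ at $z=P$. When we speak of zeros and poles, the infinite place is included. We use two standard facts from \cite[Theorem 1.4.11]{St}: a nonzero element of $R$ has as many zeros as poles, counted with multiplicity and degree, and for nonconstant $u \in R$ this number is $[R:\F_p(u)]$. A \emph{M\"obius map} is a function $M(z)=(c_1z+c_2)/(c_3z+c_4)$ with coefficients in $\F_p$ and $c_1c_4 \ne c_2c_3$. The automorphisms of $R$ are the substitutions by M\"obius maps.

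\begin{definition} \label{deps}
A tuple $\bu=(u_1,\ldots,u_s) \in R^s$ is a \emph{pole system of order $r \ge 1$} if there are distinct $P_1,\ldots,P_s \in \F_p$ such that, for each $l$, the only pole of $u_l$ is $P_l$ and its order is $r$.

For a tuple $\bd=(d_1,\ldots,d_s)$ of nonnegative integers put $|\bd|=d_1+\cdots+d_s$. Let $\cP(\bd)$ be the space of polynomials in $\F_p[Y_1,\ldots,Y_s]$ of degree at most $d_l$ in $Y_l$ for each $l$, and put
$$
V(\bu,\bd)=\{\Phi(\bu) : \Phi \in \cP(\bd)\}.
$$
Finally, let $\rho_l(\bu,\bd)$ be the number of residue classes modulo $r$ that contain $\nu_{P_l}(v)$ for some nonzero $v \in V(\bu,\bd)$.
\end{definition}

\begin{remark} \label{redi}
Every element of $V(\bu,\bd)$ is the quotient of a polynomial of degree at most $r|\bd|$ by $\prod_{l=1}^s (z-P_l)^{rd_l}$. Hence $\dim V(\bu,\bd) \le r|\bd|+1$, and a nonzero element has at most $r|\bd|$ zeros. Note also that, for $P \in \F_p$, the valuation $\nu_P$ takes exactly $\dim V$ values on the nonzero elements of any finite-dimensional subspace $V$ of $R$. We write $\be_l$ for the $l$th unit vector of length $s$.
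\end{remark}

\section{Bounds for rational functions with separated poles} \label{sepo}

We first show that the valuations of $V(\bu,\bd)$ cannot fall into few residue classes at all the poles simultaneously. The tool is the classical count of zeros and poles of a Wronskian (see~\cite{SV}). This count was applied in a similar spirit by Corvaja and Zannier~\cite{CZ} to functions with prescribed zeros and poles, and by Guruswami and Kopparty~\cite{GK} to subspace designs.

\begin{lemma} \label{lewr}
Let $\bu$ be a pole system of order $r$ with $s$ terms and let $r|\bd| < p$. With $h=\dim V(\bu,\bd)$ and $\rho_l=\rho_l(\bu,\bd)$ we have
$$
\sum_{l=1}^s \Big( \frac{h}{\rho_l}-\frac{h}{r} \Big) \le s+2|\bd|.
$$
\end{lemma}

\begin{proof}
For a basis $v_1,\ldots,v_h$ of $V(\bu,\bd)$ consider the Wronskian
$$
\Omega=\det \big( v_i^{(j-1)} \big)_{1 \le i,j \le h},
$$
where the derivatives are taken with respect to $z$. A change of basis multiplies $\Omega$ by a nonzero constant. We may choose the basis so that the numerators described in Remark~\ref{redi} are monic and have degrees $n_1 < \cdots < n_h < p$. The Wronskian of these numerators has the leading coefficient $\prod_{i<j}(n_j-n_i) \ne 0$, and it differs from $\Omega$ by the $h$th power of the common denominator. Therefore $\Omega \ne 0$. The $v_i$ and their derivatives have no poles other than $P_1,\ldots,P_s$, and so
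\begin{equation} \label{eqsu}
\sum_{l=1}^s \nu_{P_l}(\Omega) \le 0.
\end{equation}

Now fix $l$ and choose a basis with distinct valuations $o_1,\ldots,o_h$ at $P_l$. Each differentiation lowers a valuation by at most $1$, hence
$$
\nu_{P_l}(\Omega) \ge \sum_{i=1}^h o_i-\frac{h(h-1)}{2}.
$$
All $o_i$ are at least $-rd_l$. If a residue class modulo $r$ contains $m$ of them, then their sum is at least $-mrd_l+rm(m-1)/2$. There are $\rho_l$ classes, and the sum of the corresponding numbers $m^2$ is at least $h^2/\rho_l$ by the Cauchy-Schwarz inequality. It follows that
$$
\nu_{P_l}(\Omega) \ge -hrd_l+\frac{rh}{2} \Big( \frac{h}{\rho_l}-1 \Big)-\frac{h(h-1)}{2}.
$$
We insert this in~\eqref{eqsu} and divide by $rh/2$. This gives
$$
\sum_{l=1}^s \frac{h}{\rho_l} \le s+2|\bd|+\frac{s(h-1)}{r},
$$
and the lemma follows.
\end{proof}

Multiplication by $u_l$ creates one new pole order at $P_l$ for each residue class that is present. Lemma~\ref{lewr} therefore forces the spaces $V(\bu,\bd)$ to grow quickly.

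\begin{lemma} \label{legr}
Let $s \ge 16$ and $k \ge 1$, put $T=(2k)^{16/s}$, and assume that $skT < p$. Let $\bu$ be a pole system of order $r \le k$ with $s$ terms. Then there is a $\bd$ with $|\bd| \le sT/2$ such that, for more than $s/2$ indices $l$, the space $V(\bu,2\bd)$ spans $R$ over the subfield $\F_p(u_l)$.
\end{lemma}

\begin{proof}
We construct tuples $\bd_0={\bf 0},\bd_1,\ldots$ with $|\bd_m|=m$. Put $h_m=\dim V(\bu,\bd_m)$ and $\tau_m=1+2m/s$. We stop at step $m$ if $h_m > 2r\tau_m$. As long as $m \le sT/2$, we have $rm < p$, and Lemma~\ref{lewr} reads
\begin{equation} \label{eqta}
\sum_{l=1}^s \Big( \frac{h_m}{\rho_l(\bu,\bd_m)}-\frac{h_m}{r} \Big) \le s\tau_m.
\end{equation}

Suppose that we do not stop at step $m$. By~\eqref{eqta} there is an $l$ with
$$
\frac{h_m}{\rho_l(\bu,\bd_m)} \le \tau_m+\frac{h_m}{r} \le 3\tau_m,
$$
and we put $\bd_{m+1}=\bd_m+\be_l$. In each residue class modulo $r$ that occurs at $P_l$, take an element $v \in V(\bu,\bd_m)$ of least valuation. Then $u_lv \in V(\bu,\bd_{m+1})$ has a valuation at $P_l$ that does not occur in $V(\bu,\bd_m)$. By Remark~\ref{redi} we get
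$$
h_{m+1} \ge h_m+\rho_l(\bu,\bd_m) \ge h_m \Big( 1+\frac{1}{3\tau_m} \Big).
$$
Since $h_0=1$ and $\log(1+x) \ge 3x/4$ for $0 \le x \le 1/3$, every step $m$ that is reached satisfies
$$
\log h_m \ge \sum_{j=0}^{m-1} \frac{1}{4\tau_j} \ge \int_0^m \frac{dx}{4(1+2x/s)}=\frac{s}{8} \log \tau_m.
$$
If we do not stop at step $m$, then it follows that $\tau_m^{s/16} \le \tau_m^{s/8-1} \le 2r \le 2k$, that is, $\tau_m \le T$. Hence we stop at some $m \le s(T-1)/2+1 \le sT/2$.

Put $\bd=\bd_m$ for this $m$. All terms in~\eqref{eqta} are nonnegative. If $\rho_l(\bu,\bd) \le r/2$, then the $l$th term is at least $h_m/r > 2\tau_m$. So we have $\rho_l(\bu,\bd) > r/2$ for more than $s/2$ indices $l$. Fix such an $l$. If a subset $X$ of $\Z/r\Z$ has more than $r/2$ elements, then $X+X=\Z/r\Z$. By taking products of two elements of $V(\bu,\bd)$, we therefore find $r$ elements of $V(\bu,2\bd)$ whose valuations at $P_l$ are distinct modulo $r$. Every nonzero element of $\F_p(u_l)$ has a valuation at $P_l$ that is divisible by $r$, and so these $r$ elements are linearly independent over $\F_p(u_l)$. Since $[R:\F_p(u_l)]=r$, they form a basis.
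\end{proof}

A pole system parametrizes a curve in affine $s$-space. The following theorem says that two different curves of this kind have only $k^{1+O(1/s)}$ common points for fixed $s$, whereas B\'ezout's theorem gives a bound of order $k^2$. Bounding such a number through the growth of spaces of polynomials is an idea that goes back to Castelnuovo's bound for the genus of a space curve.

\begin{theorem} \label{thtw}
Let $s \ge 16$ and let $\bu$ and $\bv$ be pole systems with $s$ terms and of orders at most $k$. Let $z_1,\ldots,z_N \in \F_p$ be distinct, let $w_1,\ldots,w_N \in \F_p$ be distinct, and assume that
$$
u_l(z_i)=v_l(w_i) \in \F_p \qquad \mbox{for } 1 \le i \le N \mbox{ and } 1 \le l \le s.
$$
If $N > 18sk(2k)^{16/s}$, then there is a M\"obius map $M$ with $u_l=v_l \circ M$ for $1 \le l \le s$.
\end{theorem}

\begin{proof}
Let $r$ and $r'$ be the orders of $\bu$ and $\bv$. By symmetry we can assume that $r' \le r$. Put $T=(2k)^{16/s}$. From $N \le p$ we get $skT < p$, so Lemma~\ref{legr} applies to both systems and yields tuples $\bd'$ and $\bd''$. The two sets of more than $s/2$ indices have a common element, which we call $l_0$. Put
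$$
\bd=2\bd'+2\bd''+(1,\ldots,1), \qquad \mbox{so that } |\bd| \le 3sT.
$$

Let $K=\F_p(Y)$. We make $A=R \times R$ into a $K$-algebra by letting $Y$ act as $(u_{l_0},v_{l_0})$. Then $\dim_K A=r+r'$. For a tuple $\bc$ of nonnegative integers put
$$
W(\bc)=\{(\Phi(\bu),\Phi(\bv)) : \Phi \in \cP(\bc)\},
$$
and let $U(\bc)$ be the $K$-span of $W(\bc)$ in $A$. Clearly $U(\bc)U(\bc') \subseteq U(\bc+\bc')$. By the choice of $l_0$ and $\bd$, each of the two projections $A \to R$ maps $U(\bd)$ onto $R$.

Suppose first that the first projection is injective on $U(2\bd)$. Since $U(\bd) \subseteq U(2\bd)$, these two spaces are then equal, and so $U(\bd)$ is a subring of $A$ containing $(1,1)$. Hence $U(\bd)$ is the graph of a ring homomorphism $\psi : R \to R$. It is surjective, and so it is an automorphism of $R$. All entries of $\bd$ are positive, hence $(u_l,v_l) \in U(\bd)$ and $\psi(u_l)=v_l$ for all $l$. This is the conclusion of the theorem.

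It remains to rule out the case where $U(2\bd)$ contains an element $(0,b)$ with $b \ne 0$. In this case $U(3\bd)$ contains $(0,b)U(\bd)=\{0\} \times R$. As it also projects onto the first factor, we have $U(3\bd)=A$. Thus $W(3\bd)$ contains a $K$-basis of $A$. Put $m=3|\bd|$ and $\bc=3\bd+m\be_{l_0}$, so that $|\bc|=2m$. If we multiply the basis by $1,Y,\ldots,Y^m$, then we obtain elements of $W(\bc)$ that are linearly independent over $\F_p$. Together with Remark~\ref{redi} this gives
$$
\dim W(\bc) \ge (r+r')(m+1) > 2mr'+1 \ge \dim V(\bv,\bc).
$$
Consequently, there is a $\Phi \in \cP(\bc)$ with $\Phi(\bv)=0$ and $\Phi(\bu) \ne 0$. The value of $\Phi(\bu)$ at $z_i$ equals the value of $\Phi(\bv)$ at $w_i$, and so $z_1,\ldots,z_N$ are zeros of the nonzero function $\Phi(\bu)$. By Remark~\ref{redi} we obtain $N \le 2mr \le 18skT$, contrary to the hypothesis.
\end{proof}

\section{Codes obtained from explicit inversive sequences} \label{seco}

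Let $\gamma$ be a primitive element of $\F_p$, which can be found by trial in time polynomial in $p$. For $2 \le k \le n \le p-2$, let $C(n,k)$ be the Reed-Solomon code over $\F_p$ of dimension $k$ with the evaluation points
\begin{equation} \label{eqal}
\alpha_i=(\gamma^i-1)^{-1} \qquad \mbox{for } 1 \le i \le n.
\end{equation}
For any given $n$ we can take $p < 2n+4$ by Bertrand's postulate. For $f \in \F_p[x]$ we put
$$
\tilde f(z)=f \Big( \frac{1}{z-1} \Big) \in R,
$$
so that $f(\alpha_i)=\tilde f(\gamma^i)$. If $f$ is not constant, then the only pole of $\tilde f(\gamma^az)$ is $\gamma^{-a}$, and its order is $\deg(f)$. Thus the shifts of a nonconstant codeword form a pole system. We first show that the M\"obius map in Theorem~\ref{thtw} cannot exist for distinct codewords.

\begin{lemma} \label{leri}
Let $f,g \in \F_p[x]$ be nonconstant and of degree less than $k$. Let $0=a_1 < a_2 < a_3$ and $0=b_1 < b_2 < b_3$ be integers with $k(a_3+b_3) < p-1$. If a M\"obius map $M$ satisfies
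$$
\tilde f(\gamma^{a_l}z)=\tilde g(\gamma^{b_l}M(z)) \qquad \mbox{for } l=1,2,3,
$$
then $f=g$.
\end{lemma}

\begin{proof}
It suffices to show that $M(z)=z$. Put $M_l(z)=\gamma^{b_l}M(\gamma^{-a_l}z)$, so that $M_1=M$ and $\tilde f=\tilde g \circ M_l$. A comparison of poles shows that $M_l(1)=1$ and that $f$ and $g$ have the same degree $r$. A comparison of the leading terms at the pole shows that
\begin{equation} \label{eqde}
M_1'(1)^r=M_2'(1)^r.
\end{equation}

In the coordinate $x=1/(z-1)$, the map $M_l$ fixes $\infty$. So it is an affine map $A_l$ with $f=g \circ A_l$. It takes the roots of $f$ to those of $g$, with multiplicities. Hence it takes the arithmetic mean of the roots of $f$, which lies in $\F_p$ because $r < p$, to the arithmetic mean of the roots of $g$. Let $y,y' \in \F_p \cup \{\infty\}$ be the values of $z$ that correspond to these two means. Then $y \ne 1$, $y' \ne 1$, and $M_l(y)=y'$. In terms of $M$ we have found that
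\begin{equation} \label{eqtp}
M(\gamma^{-a_l})=\gamma^{-b_l} \quad \mbox{and} \quad M(\gamma^{-a_l}y)=\gamma^{-b_l}y' \qquad \mbox{for } l=1,2,3.
\end{equation}

Suppose that $y \notin \{0,\infty\}$. The three points $\gamma^{-a_l}y$ are distinct, so their images are distinct and $y' \notin \{0,\infty\}$. By~\eqref{eqtp}, the M\"obius maps $M(yz)$ and $y'M(z)$ agree at three points, and hence they are equal. So $M$ takes the fixed points $0,\infty$ of $z \mapsto yz$ to the fixed points $0,\infty$ of $z \mapsto y'z$. In view of $M(1)=1$, this means that $M(z)=z$ or $M(z)=1/z$. In the second case~\eqref{eqtp} gives $\gamma^{a_2+b_2}=1$, which is impossible since $0 < a_2+b_2 < p-1$.

Now suppose that $y \in \{0,\infty\}$. Then~\eqref{eqtp} yields $y'=M(y)=\gamma^{-b_2}y'$, and so $y' \in \{0,\infty\}$. Choose $\delta,\delta' \in \{1,-1\}$ with $y^{\delta}=(y')^{\delta'}=\infty$. Since $M(y)=y'$ and $M(1)=1$, we can write
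$$
M(z)^{\delta'}-1=\mu (z^{\delta}-1)
$$
with $\mu \in \F_p^*$. The function $M_2(z)^{\delta'}$ is affine in $z^{\delta}$ with slope $\mu \gamma^{\delta' b_2-\delta a_2}$, and it takes the value $1$ at $z=1$. Therefore
$$
M_1'(1)=\delta \delta' \mu, \qquad M_2'(1)=\delta \delta' \mu \gamma^{\delta' b_2-\delta a_2}.
$$
By~\eqref{eqde}, the number $p-1$ divides $r(\delta' b_2-\delta a_2)$. But $r(a_2+b_2) < p-1$, and so $\delta=\delta'$ and $a_2=b_2$. Then~\eqref{eqtp} shows that $M$ fixes $\gamma^{-a_2} \ne 1$. Hence $\mu=1$ and $M(z)=z$.
\end{proof}

\begin{lemma} \label{leoc}
Let $s \ge 16$ and let $(\ba,\bb)$ be a pattern of length $s$ with $k(a_s+b_s) < p-1$. Then in any common subsequence~\eqref{eqcs} of two distinct codewords of $C(n,k)$, this pattern occurs at most $18sk(2k)^{16/s}$ times.
\end{lemma}

\begin{proof}
If $g$ is constant, then all $\alpha_{i_h}$ are roots of $f-g \ne 0$, and so $L < k$. The same holds if $f$ is constant. Otherwise,
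$$
u_l(z)=\tilde f(\gamma^{a_l}z), \qquad v_l(z)=\tilde g(\gamma^{b_l}z) \qquad (1 \le l \le s)
$$
are pole systems of orders less than $k$. If the pattern occurs at $h$, then
$$
u_l(\gamma^{i_h})=f(\alpha_{i_h+a_l})=g(\alpha_{j_h+b_l})=v_l(\gamma^{j_h}) \qquad \mbox{for } 1 \le l \le s.
$$
The elements $\gamma^{i_h}$ are distinct for distinct $h$, and so are the $\gamma^{j_h}$. If there were more occurrences than stated, then Theorem~\ref{thtw} and Lemma~\ref{leri} would give $f=g$.
\end{proof}

On the other hand, a long common subsequence must repeat some narrow pattern many times. We allow the second word to have length up to $2n$, since this is needed in Section~\ref{seal}.

\begin{lemma} \label{lepi}
Let $s \ge 2$ and $L \ge 2s$, and let $1 \le i_1 < \cdots < i_L \le n$ and $1 \le j_1 < \cdots < j_L \le 2n$. Then some pattern of length $s$ and width at most $12sn/L$ occurs at least $n(L/(17n))^{2s-1}$ times.
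\end{lemma}

\begin{proof}
At each of the $L-s+1 > L/2$ positions $h$ there occurs exactly one pattern of length $s$. Each gap $i_{h+1}-i_h$ or $j_{h+1}-j_h$ contributes to at most $s-1$ of the widths, so the sum of all widths is less than $3(s-1)n$. Put $B=12(s-1)n/L$. Then fewer than $L/4$ widths exceed $B$, and more than $L/4$ are at most $B$. A pattern of width at most $B$ is determined by $2s-2$ positive gaps with sum at most $B$. The number of such patterns is
$$
\binom{\lfloor B \rfloor}{2s-2} \le \Big( \frac{eB}{2s-2} \Big)^{2s-2} \le \Big( \frac{17n}{L} \Big)^{2s-2},
$$
where $e$ is Euler's number. So one of them occurs at least $(L/4)(L/(17n))^{2s-2}$ times.
\end{proof}

\begin{theorem} \label{thma}
Let $2 \le k \le n \le p-2$ and let $C(n,k)$ be the Reed-Solomon code over $\F_p$ with the evaluation points~\eqref{eqal}. Then for every integer $s \ge 16$ we have
$$
\lambda(C(n,k)) \le 17n \Big( \frac{18sk(2k)^{16/s}}{n} \Big)^{1/(2s-1)}.
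$$
\end{theorem}

\begin{proof}
Put $N=18sk(2k)^{16/s}$ and $L=\lambda(C(n,k))$, and suppose that $L > 17n(N/n)^{1/(2s-1)}$. Since $L \le n$, we have $N < n$, and so $L > 17N > 12sk$. By Lemma~\ref{lepi}, a common subsequence of length $L$ contains a pattern of length $s$ that occurs at least $n(L/(17n))^{2s-1} > N$ times and satisfies
$$
k(a_s+b_s) \le 12skn/L < n < p-1.
$$
This contradicts Lemma~\ref{leoc}.
\end{proof}

\begin{corollary} \label{coma}
For $2 \le k < n \le p-2$ we have
$$
\lambda(C(n,k)) \le 20n \exp \Big( -\frac{(\log(n/k))^2}{132 \log n} \Big).
$$
In particular, $C(n,k)$ corrects $n-o(n)$ insdel errors if $\log(n/k)/\sqrt{\log n} \to \infty$. For $k \le n^{1-\varepsilon}$ with $0 < \varepsilon < 1$, it corrects any number of insdel errors less than $n-20n^{1-\varepsilon^2/132}$.
\end{corollary}

\begin{proof}
Put $\Lambda=\log(n/k)$ and $s=\lceil 32(\log n)/\Lambda \rceil$. Then $32 \le s \le 33(\log n)/\Lambda$ and
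$$
(2k)^{16/s} \le 2n^{16/s} \le 2\exp(\Lambda/2).
$$
So the fraction in Theorem~\ref{thma} is at most $36s\exp(-\Lambda/2)$. For $s \ge 32$ we have $(36s)^{1/(2s-1)} < 1.12$, and therefore
$$
\lambda(C(n,k)) \le 20n \exp \Big( -\frac{\Lambda}{4s} \Big) \le 20n \exp \Big( -\frac{\Lambda^2}{132 \log n} \Big).
$$
The remaining assertions follow from Remark~\ref{rehs}.
\end{proof}

In the range of Corollary~\ref{coma}, the number of correctable errors is asymptotic to the half-Singleton bound $n-2k+1$. The codes in~\cite{CST23} attain this bound exactly, but their field size is $n^{k^{O(k)}}$ where ours can be $n+2$. The codes in~\cite{CGLZ} also cover constant rate, but they are random. If fewer errors are to be corrected, then we can allow a larger dimension.

\begin{theorem} \label{thlo}
Let $2 \le k \le n \le p-2$ and let $t \ge 0$ be an integer with
$$
34(18k+t+1)\log_2(2k) \le n.
$$
Then $C(n,k)$ corrects $t$ insdel errors.
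\end{theorem}

\begin{proof}
Put $s=\lceil 16\log_2(2k) \rceil$. Then $(2k)^{16/s} \le 2$ and $2s(18k+t+1) \le n$. Suppose that two distinct codewords have a common subsequence~\eqref{eqcs} of length $L=n-t$. At most $t$ of the gaps $i_{h+1}-i_h$ exceed $1$, and the same holds for the gaps $j_{h+1}-j_h$. Each such gap affects at most $s-1$ positions. Hence the pattern with $a_l=b_l=l-1$ for $1 \le l \le s$ occurs at least
$$
L-s+1-2t(s-1) > n-2s(t+1) \ge 36sk
$$
times. Since $2k(s-1) < n < p-1$, this contradicts Lemma~\ref{leoc}.
\end{proof}

Thus the dimension and the number of errors can both be of order $n/\log n$. For comparison, the bound shown in~\cite{BCG} for full-length codes of general dimension $k$ is $n/(10k)$ errors, and it is an existence result.

\begin{remark} \label{refu}
For $n=p-2$, the points~\eqref{eqal} are all elements of $\F_p$ except $0$ and $-1$. If we append these two elements, then $\lambda$ increases by at most $4$. So we also obtain an explicit ordering of the whole field $\F_p$ for which the full-length codes correct $p-o(p)$ insdel errors, in the same range of dimensions as in Corollary~\ref{coma}.
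\end{remark}

\begin{remark} \label{rech}
The large characteristic matters. If~\eqref{eqal} is used in a field of characteristic $2$, then $\alpha_i^2=\alpha_{2i}$. The polynomials $x^2$ and $x$ then give a common subsequence of length $\lfloor n/2 \rfloor$, and so Corollary~\ref{coma} fails already for $k=3$.
\end{remark}

\section{An algorithmic result} \label{seal}

Our decoder interpolates through short windows of the received word and makes no use of their positions. The interpolation and root-finding steps follow the list decoders of Parvaresh and Vardy~\cite{PV} and of Guruswami and Rudra~\cite{GR}. We use the result of Berlekamp~\cite{Be} that a polynomial of degree $D$ over a given field with $p^m$ elements can be factored deterministically in time polynomial in $D$, $m$, and $p$.

\begin{theorem} \label{thde}
For every $0 < \varepsilon < 1$ there is an $n_0(\varepsilon)$ with the following property. Let $n_0(\varepsilon) \le n \le p-2$ and $2 \le k \le n^{1-\varepsilon}$. Then a deterministic algorithm with running time $p^{O(1/\varepsilon^2)}$ recovers any codeword of $C(n,k)$ from any word that arises from it by at most $(1-\varepsilon)n$ insertions and deletions.
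\end{theorem}

\begin{proof}
Let $f$ be the polynomial that was sent and let $\by=(y_j)$ be the received word. The length of $\by$ is at most $2n$, and at least $L=\lceil \varepsilon n \rceil$ symbols of the codeword survive. So there are increasing indices with $f(\alpha_{i_h})=y_{j_h}$ for $1 \le h \le L$. Put
$$
s=\lceil 2/\varepsilon \rceil, \qquad B=12s/\varepsilon \le 36/\varepsilon^2, \qquad \Delta=\lfloor (2n)^{1/s} \rfloor < p.
$$
Let $\zeta$ be a root of $z^{p-1}-\gamma$. Then $\zeta^{p^a}=\gamma^a\zeta$ for all $a \ge 0$, and so $\zeta$ has $p-1$ conjugates. Hence $E=\F_p[z]/(z^{p-1}-\gamma)=\F_p(\zeta)$ is a field of degree $p-1$ over $\F_p$, and it is also generated by $\xi=1/(\zeta-1)$.

For each of the at most $2^B$ patterns $(\ba,\bb)$ of length $s$ and width at most $B$, the algorithm carries out three steps.
\begin{enumerate}
\item[(i)] Find a nonzero $\Phi \in \cP((\Delta,\ldots,\Delta))$ that vanishes at all windows $(y_{j+b_1},\ldots,y_{j+b_s})$ of $\by$. This is a linear system with at most $2n$ equations and $(\Delta+1)^s > 2n$ unknowns.
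\item[(ii)] Find all roots in $E$ of
$$
\Psi(X)=\Phi \big( X^{p^{a_1}},\ldots,X^{p^{a_s}} \big).
$$
Since $\Delta < p$ and the $a_l$ are distinct, different monomials of $\Phi$ give different powers of $X$. So $\Psi$ is nonzero, and its degree is less than $p^{B+1}$.
\item[(iii)] Write each root as $g(\xi)$ with $g \in \F_p[x]$ and $\deg(g) < p-1$. If $\deg(g) < k$ and the codeword of $g$ is within $(1-\varepsilon)n$ insertions and deletions of $\by$, then output $g$.
\end{enumerate}
The test in (iii) is a computation of a longest common subsequence, and the total running time is $p^{O(1/\varepsilon^2)}$. For large $n$, Corollary~\ref{coma} gives $\lambda(C(n,k)) < \varepsilon n$, so no polynomial other than $f$ can be output.

It remains to show that $f$ is found. For large $n$ we have $L \ge 2s$. By Lemma~\ref{lepi}, one of the patterns tried by the algorithm occurs at least $n(\varepsilon/17)^{2s-1}$ times. For this pattern consider
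$$
H(z)=\Phi \big( \tilde f(\gamma^{a_1}z),\ldots,\tilde f(\gamma^{a_s}z) \big) \in R.
$$
It vanishes at $\gamma^{i_h}$ whenever the pattern occurs at $h$. The number of its poles is at most $sk\Delta \le sn^{1-\varepsilon}(2n)^{\varepsilon/2}$, which is less than $n(\varepsilon/17)^{2s-1}$ for large $n$. Hence $H=0$. The coefficients of $\tilde f$ lie in $\F_p$, and so $\tilde f(\gamma^a\zeta)=\tilde f(\zeta)^{p^a}=f(\xi)^{p^a}$. Therefore $\Psi(f(\xi))=H(\zeta)=0$, and $f$ is output in step (iii).
\end{proof}

For a fixed positive fraction of errors, the condition $kt=O(n)$ in~\cite{BCWY} restricts the dimension to a constant. Theorem~\ref{thde} allows the dimension $n^{1-\varepsilon}$.

\begin{remark} \label{reop}
Our method loses in two places. The dimension of $V(\bu,\bd)$ can at most double in each step of the proof of Lemma~\ref{legr}, which costs a factor of order at least $\log k$ in Theorem~\ref{thtw}. In addition, the restriction to a single pattern in Lemma~\ref{lepi} costs a factor exponential in $s$. In view of the behavior of random evaluation points~\cite{CGLZ}, we conjecture that there are constants $c_1,c_2 > 0$ such that $C(p-2,k)$ corrects $c_1p$ insdel errors for all $k \le c_2p$. We have not been able to prove this.
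\end{remark}

\end{document}
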